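\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\num}{\mathrm{num}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\oklim}{\Delta^{\lim}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Local numerical equivalence and vanishing orders]{Local numerical equivalence from the first coordinate of Okounkov bodies}
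\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Park and Won proved that the Okounkov bodies of a big divisor for the flags centered at a point record exactly its local numerical equivalence class, and that proper flags alone, or infinitesimal flags alone, suffice. We give a short proof that uses only the first coordinate of each body and rests on Bertini's theorem. We also treat flags on the variety itself, and pseudoeffective divisors. For the latter, infinitesimal flags turn out not to suffice.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Okounkov bodies, developed by Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}, studies divisors through convex sets. Let $X$ be a smooth projective variety of dimension $n$. A chain of irreducible subvarieties
$$
Y_\bullet: X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n
$$
is an \emph{admissible flag}, or simply a \emph{flag}, if $Y_i$ has codimension $i$ and is smooth at the point $Y_n$. Taking successive vanishing orders along $Y_\bullet$ attaches to a big divisor $D$ a convex body $\Delta_{Y_\bullet}(D)\subseteq\R^n$.

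These bodies depend only on the numerical class of $D$ \cite[Proposition 4.1]{LM}, and Jow \cite{Jow} showed that together they determine it. Ro\'e \cite{Roe} for surfaces, and Choi--Park--Won \cite{CPW} in all dimensions, identified the information that remains when the flags must be centered at one point. Their answer involves the divisorial Zariski decomposition $D=P+N$, recalled in Section~\ref{sec:num}. The decomposition of a second divisor is always written $D'=P'+N'$.

\begin{definition}[\cite{Roe,CPW}]
For $x\in X$, let $N_x$ be the part of $N$ formed by the components through $x$. We call $D$ and $D'$ \emph{numerically equivalent near $x$}, written $D\equiv_xD'$, when $P\equiv P'$ and $N_x=N'_x$.
\end{definition}

\begin{definition}[\cite{Roe,CPW}]
A \emph{model} is a birational morphism $f\colon\wt X\to X$ with $\wt X$ smooth and projective. A flag $\wt Y_\bullet$ on a model is \emph{centered at $x$} if $f(\wt Y_n)=\{x\}$. It is \emph{proper} if every $f(\wt Y_i)$ has codimension $i$, and \emph{infinitesimal} if $f(\wt Y_1)$ is a point.
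\end{definition}

The difficult step is to recover $P$. In \cite{CPW}, following \cite{Jow}, this is done by reading intersection numbers with curves from slices of the bodies. That argument needs a slice theorem, the theory of restricted volumes and, for infinitesimal flags, log resolutions adapted to a whole flag. One may therefore ask:

\begin{question}
How much of each Okounkov body is needed to recover the local numerical equivalence class?
\end{question}

We show that the projection to the first axis is enough. If the first member $\wt Y_1$ of the flag is the prime divisor $E$, this projection is the interval
$$
I_E(D)=[\sigma_E(D),\tau_E(D)]:=\overline{\{\ord_E(f^*G)\mid D\equiv G\geq0\}}.
$$
Conditions (1)--(4) below form the main theorem \cite[Theorem A]{CPW}. Our proof passes through the additional condition (5).

\begin{theoremalpha}\label{main}
Let $D,D'$ be big divisors on a smooth projective variety $X$, and let $x\in X$. The following conditions are equivalent.
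\begin{enumerate}
\item $D\equiv_xD'$.
\item $\Delta_{\wt Y_\bullet}(f^*D)=\Delta_{\wt Y_\bullet}(f^*D')$ for all models $f\colon\wt X\to X$ and all flags $\wt Y_\bullet$ on $\wt X$ centered at $x$.
\item The equality in $(2)$ holds for all proper flags centered at $x$.
\item The equality in $(2)$ holds for all infinitesimal flags centered at $x$.
\item $I_E(D)=I_E(D')$ for all prime divisors $E\subseteq X$ through $x$.
\end{enumerate}
\end{theoremalpha}

The idea is as follows. The left endpoint of $I_E(D)$ is the coefficient of $E$ in $N$, and the length of $I_E(D)$ is the largest $t$ for which $P-tE$ is pseudoeffective. By Bertini's theorem, the class of $P$ is itself a limit of multiples of prime divisors through $x$. Equality of the lengths therefore makes $P'-P$ pseudoeffective, and symmetry gives $P\equiv P'$. For infinitesimal flags it then suffices to approximate the single valuation $\ord_E$.

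The use of the left endpoint comes from \cite{Jow,Roe}. The approximation of $\ord_E$ adapts Ro\'e's passage from infinitesimal to proper flags on surfaces \cite[Section 2]{Roe}. What we add is the use of the length. According to \cite{CPW}, the equivalence $(1)\Leftrightarrow(3)$ was found independently by Blum--Merz and Blum--Malara--Merz--Szpond \cite{BMMS}, whose texts we have not been able to consult. Xia \cite[Section 10.4]{Xia} gives another proof of Jow's theorem, using pluripotential theory.

Sections~\ref{sec:num}--\ref{sec:proof} contain the whole proof of Theorem~\ref{main}. The last two sections are complements which cover the other theorems of \cite{CPW}. Section~\ref{sec:psef} extends $(1)\Leftrightarrow(2)\Leftrightarrow(3)$ to pseudoeffective divisors, and shows that the extension of $(4)\Rightarrow(1)$ stated in \cite[Theorem 5.2]{CPW} fails. Section~\ref{sec:induced} proves \cite[Theorem B]{CPW}, which concerns flags on $X$ itself.

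The ground field is $\mathbb C$, and divisors have real coefficients unless we say otherwise. We assume $n\geq2$. On a curve there is nothing to prove: $N=0$, and the only flag at $x$ is both proper and infinitesimal, with body $[0,\deg D]$.

\section{Local numerical equivalence and vanishing orders}\label{sec:num}

In this section we show that the intervals $I_E(D)$ determine the local numerical equivalence class. We use the basic properties of ample and big divisors \cite[Sections 1.3 and 2.2]{Laz}. In particular, both conditions are numerical and open in $N^1(X)_\R$, a big divisor is the sum of an ample and an effective one, and an ample divisor is $\R$-linearly equivalent to an effective divisor missing any given point. The pseudoeffective cone is the closure of the big cone, and it contains no line \cite[Lemma 4.6]{LM}.

Let $D$ be big, with class $[D]\in N^1(X)_\R$, and let $|D|_\num$ be the set of effective divisors numerically equivalent to $D$. For a prime divisor $E$ on a model $f\colon\wt X\to X$, we abbreviate $\ord_E(f^*G)$ to $\ord_EG$. Thus $\sigma_E(D)$ and $\tau_E(D)$ are the infimum and supremum of $\ord_E$ on $|D|_\num$. They are at most $f^*D\cdot H^{n-1}$ for $H$ very ample on $\wt X$.

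The \emph{divisorial Zariski decomposition} \cite[Chapter III]{Nak} is given by
$$
N:=\sum_{E\subseteq X}\sigma_E(D)E,\qquad P:=D-N.
$$
Every $G\in|D|_\num$ satisfies $G\geq N$. Hence the sum is finite and
\begin{equation}\label{eq:shift}
|D|_\num=|P|_\num+N.
\end{equation}
For every prime divisor $E\subseteq X$, it follows that $\sigma_E(P)=0$ and
\begin{equation}\label{eq:interval}
I_E(D)=\ord_EN+[0,\tau_E(P)].
\end{equation}
If $D=A+B$ with $A$ ample and $B$ effective, then $N\leq B$, because $A$ can be moved off any prime divisor. So $P=A+(B-N)$ is big.

The first lemma is the well-known movability of $P$ \cite[Proposition III.1.14]{Nak}. We include a proof.

\begin{lemma}\label{lem:mobile}
There are integers $m_j\to\infty$ and integral divisors $M_j$ such that $|M_j|$ is nonempty without fixed components and $[M_j]/m_j\to[P]$.
\end{lemma}

\begin{proof}
Fix a norm on $N^1(X)_\R$ and a divisor $G_0\in|P|_\num$, with components $E_1,\dots,E_r$. Given $\eps>0$, choose $G_i\in|P|_\num$ with $\ord_{E_i}G_i<\eps$ for $1\leq i\leq r$. The coefficientwise minimum $F$ of $G_0,\dots,G_r$ satisfies $0\leq F\leq\eps\sum E_i$. The effective divisors $G_i-F\equiv P-F$, for $0\leq i\leq r$, have no common component.

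Choose a $\Q$-divisor $L$ such that $L-(P-F)$ is ample of norm less than $\eps$. By perturbing the nonzero coefficients of $G_i-F$, we get an effective $\Q$-divisor $B_i$ with the same support and with $L-B_i$ ample. For large and divisible $m$, all the systems $|m(L-B_i)|$ are free. The base locus of $|mL|$ then lies in $\bigcap_i\Supp B_i$, which has codimension at least two. Finally, $[L]\to[P]$ as $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:prime}
There are prime divisors $E_j\subseteq X$ through $x$ and numbers $t_j>0$ such that $t_j[E_j]\to[P]$.
\end{lemma}

\begin{proof}
Let $H$ be very ample, and consider the linear system of members of $|M_j+2H|$ through $x$. It contains every sum $M+H_1+H_2$ with $M\in|M_j|$, $H_1,H_2\in|H|$ and $x\in H_1$. So it has no fixed component and, since $H_2$ is arbitrary, the image of its rational map has dimension $n\geq2$. By Bertini's theorem \cite[Theorem 3.3.1]{Laz}, a general member of a system with these two properties has irreducible support. Call this support $E_j$, and note that $[M_j+2H]/m_j\to[P]$.
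\end{proof}

\begin{proposition}\label{prop:key}
Let $D,D'$ be big. If $I_E(D)=I_E(D')$ for all prime divisors $E\subseteq X$ through $x$, then $D\equiv_xD'$.
\end{proposition}

\begin{proof}
By \eqref{eq:interval}, we have $N_x=N'_x$, and $\tau_E(P)=\tau_E(P')$ whenever $x\in E$. Take $t_j$ and $E_j$ from Lemma~\ref{lem:prime}, and fix $0<s<1$. The classes $[P-st_jE_j]$ tend to $(1-s)[P]$, so they are big for large $j$. For such $j$,
$$
st_j\leq\tau_{E_j}(P)=\tau_{E_j}(P'),
$$
and hence $P'-st_jE_j$ is pseudoeffective. Letting $j\to\infty$ and then $s\to1$, we find that $P'-P$ is pseudoeffective. By symmetry, so is $P-P'$. Therefore $P\equiv P'$.
\end{proof}

\section{Okounkov bodies and flags centered at a point}\label{sec:flags}

We now recall the construction of Okounkov bodies, and show how proper and infinitesimal flags detect the intervals $I_E(D)$.

Let $Y_\bullet$ be a flag and $G=G^{(0)}$ an effective divisor. Working near $Y_n$, set
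$$
\nu_i(G):=\ord_{Y_i}G^{(i-1)},\qquad G^{(i)}:=\big(G^{(i-1)}-\nu_i(G)Y_i\big)|_{Y_i}.
$$
The map $\nu_{Y_\bullet}=(\nu_1,\dots,\nu_n)$ is additive and homogeneous, and it vanishes on divisors missing $Y_n$. The \emph{Okounkov body} $\Delta_{Y_\bullet}(D)$ is the closure of the convex set $\{\nu_{Y_\bullet}(G)\mid D\sim_\R G\geq0\}$. We use numerical invariance \cite[Proposition 4.1]{LM} in the following form.

\begin{lemma}\label{lem:body}
Let $D$ be big, and let $\wt Y_\bullet$ be a flag centered at $x$ on a model $f\colon\wt X\to X$. Then
$$
\Delta_{\wt Y_\bullet}(f^*D)=\overline{\{\nu_{\wt Y_\bullet}(f^*G)\mid G\in|D|_\num\}}.
$$
In particular, $I_{\wt Y_1}(D)$ is the closure of the projection of this body to the first axis.
\end{lemma}

\begin{proof}
An effective divisor $\R$-linearly equivalent to $f^*D$ is the pullback of its pushforward, which gives the inclusion $\subseteq$. Conversely, write $D=A+B$ with $A$ ample and $B$ effective, and let $G\in|D|_\num$ and $0<\eps<1$. The divisor $D-(1-\eps)G-\eps B\equiv\eps A$ is ample, so it is $\R$-linearly equivalent to an effective divisor missing $x$. The body therefore contains $(1-\eps)\nu_{\wt Y_\bullet}(f^*G)+\eps\,\nu_{\wt Y_\bullet}(f^*B)$. Let $\eps\to0$.
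\end{proof}

For the next two lemmas, let $E\subseteq X$ be a prime divisor through $x$. Fix a model $f\colon\wt X\to X$ on which the strict transform $\wt E$ is smooth, a point $y\in\wt E$ over $x$, and a projective embedding of $\wt X$ with hyperplane class $H$.

\begin{lemma}\label{lem:proper}
There is a proper flag with $\wt Y_1=\wt E$ and $\wt Y_n=\{y\}$.
\end{lemma}

\begin{proof}
Let $Z$ be the exceptional locus of $f$. For $1\leq i\leq n-2$, cut $\wt Y_i$ by a general hyperplane through $y$, and let $\wt Y_{i+1}$ be the component through $y$. The hyperplane is transverse to $\wt Y_i$ at $y$ and contains no positive-dimensional component of $\wt Y_i\cap Z$. By induction, $\wt Y_{i+1}$ is smooth at $y$ and not contained in $Z$, so $f$ preserves its dimension.
\end{proof}

\begin{lemma}\label{lem:inf}
There are prime divisors $F_1,F_2,\dots$ on models of $X$, each with image $\{x\}$, such that for every big divisor $D$,
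$$
\sigma_E(D)=\lim_{k\to\infty}\frac{\sigma_{F_k}(D)}{k},\qquad
\tau_E(D)=\lim_{k\to\infty}\frac{\tau_{F_k}(D)}{k}.
$$
\end{lemma}

\begin{proof}
Let $F_1$ be the exceptional divisor of the blow-up of $y$. Let $F_{k+1}$ be that of the blow-up of the intersection of $F_k$ with the strict transform of $\wt E$. Take local coordinates $z_1,\dots,z_n$ at $y$ with $\wt E=\{z_1=0\}$. Then $F_k=\{t=0\}$ in the chart
$$
(z_1,\dots,z_n)=(t^ku_1,\,tu_2,\dots,tu_{n-1},\,t).
$$
So the order of a function along $F_k$ is the least weight of a monomial in its Taylor series, for the weights $(k,1,\dots,1)$.

For $G\in|D|_\num$, write $f^*G=a\wt E+B$ with $a=\ord_EG$. Then $\ord_{F_k}G=ka+\ord_{F_k}B$. Considering only the monomials free of $z_1$ in the equations of the components of $B$, we obtain
$$
0\leq\ord_{F_k}B\leq\mult_y(B|_{\wt E})\leq(f^*D-a\wt E)\cdot\wt E\cdot H^{n-2}.
$$
Since $a$ lies in the bounded interval $I_E(D)$, the right side is bounded independently of $G$ and $k$. Thus $\frac1k\ord_{F_k}\to\ord_E$ uniformly on $|D|_\num$, and the infima and suprema converge.
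\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$: The divisor $N-N_x$ misses $x$. So Lemma~\ref{lem:body} and \eqref{eq:shift} give
$$
\Delta_{\wt Y_\bullet}(f^*D)=\overline{\{\nu_{\wt Y_\bullet}(f^*G)\mid G\in|P|_\num\}}+\nu_{\wt Y_\bullet}(f^*N_x).
$$
The right side depends only on $[P]$ and $N_x$.

\smallskip\noindent
$(2)\Rightarrow(3)$ and $(2)\Rightarrow(4)$: These are special cases.

\smallskip\noindent
$(3)\Rightarrow(5)$: Apply Lemma~\ref{lem:body} to the flag of Lemma~\ref{lem:proper}.

\smallskip\noindent
$(4)\Rightarrow(5)$: Complete each $F_k$ of Lemma~\ref{lem:inf} to a flag. This flag is infinitesimal and centered at $x$, so $I_{F_k}(D)=I_{F_k}(D')$ by Lemma~\ref{lem:body}. Divide by $k$ and let $k\to\infty$.

\smallskip\noindent
$(5)\Rightarrow(1)$: This is Proposition~\ref{prop:key}.
\end{proof}

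\section{Extension to pseudoeffective divisors}\label{sec:psef}

Let $D$ be pseudoeffective and $A$ ample. As $\eps\downarrow0$, the negative parts of $D+\eps A$ increase to a divisor $N$, and one sets $P=D-N$. This is independent of $A$ and extends the earlier definition \cite[Section III.1]{Nak}. The class of $P$ is a limit of classes of positive parts of big divisors, so Lemma~\ref{lem:mobile} remains true.

For a flag $\wt Y_\bullet$ on a model $f\colon\wt X\to X$ and an ample divisor $\wt A$ on $\wt X$, the \emph{limiting Okounkov body} is
$$
\oklim_{\wt Y_\bullet}(f^*D):=\bigcap_{\eps>0}\Delta_{\wt Y_\bullet}(f^*D+\eps\wt A).
$$
It is a nested intersection of nonempty compact sets, and it is the usual body when $D$ is big \cite{CHPW}. Part (b) of the next lemma is a version of the translation formula of \cite[Theorem C]{KL}.

\begin{lemma}\label{lem:lim}
Write $\nu=\nu_{\wt Y_\bullet}$.
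\begin{enumerate}
\item[(a)] $\oklim_{\wt Y_\bullet}(f^*D)$ is the set of limits of convergent sequences $\nu(f^*G_j)$, where $G_j\geq0$ and $[G_j]\to[D]$.
\item[(b)] $\oklim_{\wt Y_\bullet}(f^*D)=\oklim_{\wt Y_\bullet}(f^*P)+\nu(f^*N)$.
\item[(c)] If $\wt Y_1$ is the strict transform of $E\subseteq X$, then the minimum of the first coordinate on $\oklim_{\wt Y_\bullet}(f^*D)$ is $\ord_EN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $[G_j]\to[D]$ and $\eps>0$, then $f^*D+\eps\wt A-f^*G_j$ is ample for large $j$. Hence $\nu(f^*G_j)\in\Delta_{\wt Y_\bullet}(f^*D+\eps\wt A)$ for large $j$. So the sequence is bounded, and its limit points lie in the limiting body. Conversely, choose $A$ ample with $f^*A\sim_\R\wt A+B$ and $B\geq0$. If $v$ is in the limiting body, then $v+\eps\nu(B)\in\Delta_{\wt Y_\bullet}(f^*(D+\eps A))$ for all $\eps>0$. Now apply Lemma~\ref{lem:body}.

(b) The inclusion $\supseteq$ follows from (a). Conversely, let $G_j\geq0$ and $[G_j]\to[D]$. For each $\eps>0$, the divisor $D+\eps A-G_j$ is eventually ample, and then $G_j$ dominates the negative part of $D+\eps A$. So $N_j:=\min(G_j,N)$ tends to $N$ coefficientwise. Apply (a) to $P$ and the effective divisors $G_j-N_j$.

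(c) By (b), the minimum is at least $\ord_EN$. For equality, choose $G_j\in|D+A/j|_\num$ with $\ord_EG_j\to\ord_EN$, and take a limit point of $\nu(f^*G_j)$.
\end{proof}

Proposition~\ref{prop:key} used the bigness of $P$. In its place we use Jow's idea \cite{Jow} of intersecting with very general curves. Taking the maximum of the last coordinate avoids slices and restricted volumes.

\begin{lemma}\label{lem:curve}
Let $D,D'$ be pseudoeffective. If $\oklim_{Y_\bullet}(D)=\oklim_{Y_\bullet}(D')$ for all flags on $X$ centered at $x$, then $P\equiv P'$.
\end{lemma}

\begin{proof}
Take $M_j,m_j$ as in Lemma~\ref{lem:mobile}. Given $n-1$ very ample linear systems, choose very general members $H_1,\dots,H_{n-1}$ through $x$. The smooth varieties $Y_i=H_1\cap\dots\cap H_i$ and $Y_n=\{x\}$ form a flag. The curve $C=Y_{n-1}$ meets the base locus of each $|M_j|$ at most in $x$. Its tangent direction at $x$ is general, so $\nu_{Y_\bullet}(N)=(0,\dots,0,\mult_xN)$. We claim that
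$$
\max\{v_n\mid v\in\oklim_{Y_\bullet}(P)\}=P\cdot C.
$$

For $G\geq0$ we have $\nu_n(G)\leq\big(G-\sum_{i<n}\nu_i(G)H_i\big)\cdot C\leq G\cdot C$. By Lemma~\ref{lem:lim}(a), this gives the inequality $\leq$.

For the other inequality, put $L=M_j+H_1$. The products of sections of $M_j$ and of $H_1$ span a subspace $V\subseteq H^0(C,L|_C)$. Its base divisor is $bx$ for some $b\geq0$, and after this is removed $V$ embeds $C$. By Serre vanishing, $\operatorname{Sym}^kV\to H^0(C,kL|_C-kbx)$ is onto for large $k$. By Riemann--Roch, the target has a nonzero section vanishing at $x$ to order at least $k(L\cdot C-b)-g$, where $g$ is the genus of $C$. Hence some $G\in|kL|$ not containing $C$ has $\ord_x(G|_C)\geq kL\cdot C-g$. The divisors $G_j=G/(km_j)$ satisfy $[G_j]\to[P]$ and $\nu_{Y_\bullet}(G_j)\to(0,\dots,0,P\cdot C)$. This proves the claim.

Now choose the flag very general for both $D$ and $D'$. The claim and Lemma~\ref{lem:lim}(b) give
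$$
(P-P')\cdot H_1\cdots H_{n-1}=\mult_xN'-\mult_xN.
$$
Doubling the class of $H_1$ shows that both sides vanish. Very ample classes span $N^1(X)_\R$, so $(P-P')\cdot A^{n-1}=(P-P')^2\cdot A^{n-2}=0$. By the Hodge index theorem, $P\equiv P'$.
\end{proof}

\begin{theorem}
For pseudoeffective $D,D'$ and limiting Okounkov bodies, conditions $(1)$, $(2)$ and $(3)$ of Theorem~\ref{main} are equivalent.
\end{theorem}

\begin{proof}
Parts (a) and (b) of Lemma~\ref{lem:lim} give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Under (3), Lemmas~\ref{lem:proper} and \ref{lem:lim}(c) give $N_x=N'_x$. Flags on $X$ are proper, so Lemma~\ref{lem:curve} gives $P\equiv P'$.
\end{proof}

\begin{example}
Let $X$ be Mumford's ruled surface, which carries a divisor $D$ with $D^2=0$ and $D\cdot C>0$ for every curve $C$ \cite[Example 1.5.2]{Laz}. Let $\wt X\supseteq F\supseteq\{y\}$ be any infinitesimal flag, and let $(t,u)$ be a point of the limiting body of $f^*D$. By Lemma~\ref{lem:lim}(a), the divisor $f^*D-tF$ is pseudoeffective and $0\leq u\leq-tF^2$.

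Take the Zariski decomposition $f^*D-tF=Q+R$, with $Q$ nef and $R$ effective. Intersecting with $f^*D$ gives $f^*D\cdot R=0$, so $R$ is $f$-exceptional. Then $0\leq Q^2=(tF+R)^2$. The intersection form is negative definite on exceptional divisors, so $t=0$, and hence $u=0$.

Thus every infinitesimal limiting body of $D$ is $\{0\}$, and the same holds for $2D$. Both divisors are nef and so equal their positive parts, whence $D\not\equiv_x2D$. The implications $(4)\Rightarrow(1)$ in \cite[Theorems 5.2 and 5.3]{CPW} therefore fail without bigness.
\end{example}

\section{Flags on $X$ and induced flags}\label{sec:induced}

We finish with the second theorem of \cite{CPW}, whose statement needs the following notions from that paper. Let $Y_\bullet$ be a flag on $X$ centered at $x$. A flag $Y'_\bullet$ on a model is an \emph{induced proper flag} if $f(Y'_i)=Y_i$ for all $i$. The maps $f_i\colon Y'_i\to Y_i$ are then birational. Given such a $Y'_\bullet$, a flag $\wt Y_\bullet$ with $f(\wt Y_1)=\{x\}$ and $\wt Y_{i+1}=\wt Y_1\cap Y'_i$ for $1\leq i<n$ is an \emph{induced infinitesimal flag}. We say that it \emph{resolves} an effective divisor $\Gamma$ if $f_i$ is a log resolution of $(Y_i,\Gamma^{(i)}+Y_{i+1})$ for $0\leq i<n$. In \cite{CPW}, such an $f$ is called a $Y_\bullet$-admissible log resolution of $(X,\Gamma)$.

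The next lemma is a variant of \cite[Lemmas 3.7, 3.8 and 3.11]{CPW}.

\begin{lemma}\label{lem:induced}
Fix $Y_\bullet$ and an effective divisor $\Gamma$.
\begin{enumerate}
\item[(a)] For an induced proper flag, there is $T\in\mathrm{GL}_n(\mathbb Z)$ with $\nu_{Y'_\bullet}(f^*G)=T\nu_{Y_\bullet}(G)$ for all $G\geq0$.
\item[(b)] For an induced infinitesimal flag resolving $\Gamma$, there is $T\in\mathrm{GL}_n(\mathbb Z)$ with $\nu_{\wt Y_\bullet}(f^*G)=T\nu_{Y_\bullet}(G)$ whenever $0\leq G\leq\Gamma$.
\item[(c)] An induced infinitesimal flag resolving $\Gamma$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take local coordinates with $Y_i=\{z_1=\dots=z_i=0\}$. We may assume that $G$ is prime, with local equation $h$. If $a=\nu_{Y_\bullet}(G)$, then $h/z^a$ restricts successively to nonzero rational functions on $Y_1,\dots,Y_n$. Its pullback does the same on $Y'_1,\dots,Y'_n$. So $\nu_{Y'_\bullet}(f^*G)=\sum a_i\nu_{Y'_\bullet}(f^*z_i)$, and the vectors $\nu_{Y'_\bullet}(f^*z_i)$ form a unitriangular matrix.

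(b) The assertion is local over $x$, and we use induction on $n$, the case $n=1$ being trivial. Put $a=\ord_{Y_1}G$ and $R=f^*Y_1-Y'_1$. The support of $\wt Y_1+Y'_1+f^*G$ has simple normal crossings (snc), so only its components $\wt Y_1$ and $Y'_1$ contain $\wt Y_2$. Hence the second coordinate of $\nu_{\wt Y_\bullet}(f^*G)$ is $a$. The other coordinates form the valuation vector of
$$
(f^*G-aY'_1)|_{Y'_1}=f_1^*G^{(1)}+aR|_{Y'_1}
$$
for the flag $Y'_1\supseteq\wt Y_2\supseteq\dots\supseteq\wt Y_n$. By induction this vector is $T_1(\nu_2(G),\dots,\nu_n(G))+ar$, with $T_1\in\mathrm{GL}_{n-1}(\mathbb Z)$ and $r\in\mathbb Z^{n-1}$ independent of $G$.

(c) For $i=0,\dots,n-1$ in turn, we make $f_i$ a log resolution. We also keep an snc divisor $B_i$ on $Y'_i$ containing the exceptional locus of $f_i$, the preimage of $\Gamma^{(i)}+Y_{i+1}$, and the boundary $(B_{i-1}-Y'_i)|_{Y'_i}$, which is empty for $i=0$. At the start of stage $i$, the variety $Y'_i$ is smooth, being $X$ or a component of $B_{i-1}$. Hironaka's principalization theorem \cite[Chapter 3]{Kol} provides the required modification of $Y'_i$. It is a sequence of blow-ups whose centers are smooth and have normal crossings with the boundary, the latter being enlarged each time by the new exceptional divisor. Blow up the same centers in the ambient model. They have normal crossings with $B_{i-1},\dots,B_0$, so these divisors, enlarged in the same way, remain snc. After the last stage, blow up the point $Y'_n$ and let $\wt Y_1$ be the exceptional divisor.
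\end{proof}

Write $N_x=N_x^{\sm}+N_x^{\sing}$, separating the components that are smooth at $x$ from those that are singular there. An effective divisor bounded by $N$ is the only effective divisor in its numerical class, so the Okounkov body of $N_x^{\sing}$ used in \cite{CPW} is the point $\nu_{Y_\bullet}(N_x^{\sing})$.

\begin{theorem}[{\cite[Theorem B]{CPW}}]
For big $D,D'$, the following conditions are equivalent.
\begin{enumerate}
\item $P\equiv P'$, $N_x^{\sm}={N'}_x^{\sm}$, and $\nu_{Y_\bullet}(N_x^{\sing})=\nu_{Y_\bullet}({N'}_x^{\sing})$ for all flags $Y_\bullet$ on $X$ centered at $x$.
\item $D$ and $D'$ have the same Okounkov body for every flag on $X$ centered at $x$.
\item Their pullbacks have the same body for every induced proper flag centered at $x$.
\item Their pullbacks have the same body for every induced infinitesimal flag centered at $x$ that resolves $\Gamma=N_x^{\sing}+{N'}_x^{\sing}$.
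\end{enumerate}
For pseudoeffective divisors and limiting bodies, $(1)$, $(2)$ and $(3)$ remain equivalent.
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$: Lemma~\ref{lem:lim}(b) gives $(1)\Rightarrow(2)$. Under (2), we have $P\equiv P'$ by Lemma~\ref{lem:curve}, and then $\nu_{Y_\bullet}(N_x)=\nu_{Y_\bullet}(N'_x)$ by Lemma~\ref{lem:lim}(b). Any prime divisor through $x$ and smooth there can serve as $Y_1$, so $N_x^{\sm}={N'}_x^{\sm}$. Subtracting gives the rest of (1).

\smallskip\noindent
$(2)\Leftrightarrow(3)$: Use Lemmas~\ref{lem:lim}(a) and \ref{lem:induced}(a) in one direction, and take $f=\mathrm{id}$ in the other. So far bigness has not been used.

\smallskip\noindent
$(1)\Rightarrow(4)$: Lemma~\ref{lem:induced}(b) gives $\nu_{\wt Y_\bullet}(f^*N)=\nu_{\wt Y_\bullet}(f^*N')$. Apply Lemma~\ref{lem:lim}(b).

\smallskip\noindent
$(4)\Rightarrow(2)$: Every Okounkov body of a pullback of $D$ has volume $w=\vol(D)/n!>0$ \cite[Theorems A and B]{LM}. By (4) and Lemma~\ref{lem:induced}(c), the number $w$ is the same for $D'$. Fix $Y_\bullet$ and finitely many $G_j\in|D|_\num\cup|D'|_\num$. Choose an induced infinitesimal flag resolving $\Gamma+\sum G_j$, and hence $\Gamma$. By (4) and Lemma~\ref{lem:induced}(b), the points $T\nu_{Y_\bullet}(G_j)$ lie in one convex body of volume $w$. As $\det T=\pm1$, the convex hull of the $\nu_{Y_\bullet}(G_j)$ has volume at most $w$. By Lemma~\ref{lem:body}, so does the convex hull of $\Delta_{Y_\bullet}(D)\cup\Delta_{Y_\bullet}(D')$. Both bodies have volume $w$, so both equal this hull.
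\end{proof}

\end{document}
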